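\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label={\upshape(\roman*)},leftmargin=*}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{thmX}{Theorem}
\renewcommand{\thethmX}{\Alph{thmX}}
\theoremstyle{definition}
\newtheorem{constr}[subsubsection]{Construction}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{notat}[subsubsection]{Notation}

\newcommand{\nc}{\newcommand}
\nc{\A}{\mathbf{A}}\nc{\bZ}{\mathbf{Z}}\nc{\bF}{\mathbf{F}}
\nc{\bN}{\mathbf{N}}\nc{\bV}{\mathbf{V}}\nc{\bH}{\mathbf{H}}
\nc{\sC}{\mathcal{C}}\nc{\sD}{\mathcal{D}}\nc{\sO}{\mathcal{O}}
\nc{\oO}{\overline{\mathcal{O}}}\nc{\Einf}{\mathcal{E}_\infty}
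\nc{\cl}{\mathrm{cl}}\nc{\gp}{\mathrm{gp}}\nc{\pt}{\mathrm{pt}}
\nc{\h}{\mathrm{h}}\nc{\Spc}{\mathrm{Spc}}\nc{\Spt}{\mathrm{Spt}}
\nc{\KK}{\mathbb{K}}\nc{\KH}{\mathrm{KH}}\nc{\Lh}{\mathrm{L}}
\nc{\GL}{\mathrm{GL}}\nc{\BGL}{\mathrm{BGL}}
\DeclareMathOperator{\Maps}{Maps}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}

\title[Spectral and classical $\A^1$-homotopy theory]{A direct comparison of spectral and classical $\A^1$-homotopy theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cisinski and Khan that the $\A^1$-homotopy category of a connective $\Einf$-ring $R$ is the classical one of $\pi_0(R)$.
The proof works with presheaves and does not use the localization theorem.
It also yields their comparison for homotopy invariant K-theory.
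Their companion statement for the flat affine line turns out to be false: we give a counterexample and prove a corrected version.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setlength{\parindent}{0em}
\parskip 0.6em

\section{Introduction}

The higher homotopy of a connective ring spectrum $A$ can be contracted along the affine line: multiplication by a scalar $t$ deforms the zero component of $\Omega^\infty(A)$ to a point.
We show that this observation is enough to identify spectral and classical motivic homotopy theory.

Let $R$ be a connective $\Einf$-ring.
Write $\sC$ for the $\infty$-category of smooth $\Einf$-algebras over $R$, and $\sC^\cl$ for the category of ordinary smooth $\pi_0(R)$-algebras.
Let $A\{T\}$ be the free $\Einf$-$A$-algebra on one generator, and $A[T]=A\otimes\Sigma^\infty_+(\bN)$ the polynomial algebra.
Call a functor on $\sC$ \emph{invariant} if it inverts all the maps $A\to A\{T\}$, and a functor on $\sC^\cl$ \emph{invariant} if it inverts all the maps $A\to A[T]$.
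The invariant Nisnevich sheaves of spaces form the spectral motivic homotopy category $\bH(R)$ in the first case, and the Morel--Voevodsky category $\bH^\cl(\pi_0(R))$ in the second.

\begin{thmX}\label{thm:A}
For every connective $\Einf$-ring $R$, composition with $\pi_0:\sC\to\sC^\cl$ is an equivalence from invariant functors $\sC^\cl\to\Spc$ to invariant functors $\sC\to\Spc$.
It restricts to an equivalence
\[ \bH^\cl(\pi_0(R))\simeq\bH(R). \]
\end{thmX}

See Theorem~\ref{thm:comp}.
The displayed equivalence is the first assertion of the main theorem of Cisinski and Khan \cite[Thm.~A]{CK}.
Their proof, the only earlier one known to us, starts from Khan's spectral localization theorem \cite{Khan}, extends it to a larger site containing classical truncations, and deduces a descent property on that site.
Our proof stays on the smooth site and involves no sheafification.
Its only substantial input is Lurie's theorem that \'etale algebras are determined by $\pi_0$.

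The contraction itself has well-known precedents.
Passing to \'etale coordinates and scaling is the last step in the proof of the localization theorem (\cite[Sect.~3, Thm.~2.21]{MV}, \cite[Sect.~4]{Khan}), and the pattern ``base change, translate, scale'' appears in \cite[Lem.~3.3.4]{CK}.
The simplification comes from applying it directly to the map $\Omega^\infty(A)\to\pi_0(A)$.

The second assertion of \cite[Thm.~A]{CK} concerns the $\infty$-category $\bH^\flat(R)$ of Nisnevich sheaves on \emph{fibre-smooth} $R$-algebras that invert the maps $A\to A[T]$.
It says that $\bH^\flat(R)\simeq\bH^\cl(\pi_0(R))$ whenever $R$ is an $\Einf$-$\bZ$-algebra.
We do not prove this assertion, because it is false.
To state a correction, call an element of $\pi_0(R)$ \emph{strict} if it is the image of $T$ under a map of $\Einf$-$\bZ$-algebras $\bZ[T]\to R$.

\begin{thmX}\label{thm:B}\leavevmode
\begin{enumerate}
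\item There is a connective $\Einf$-$\bZ$-algebra $R$ for which there exists no equivalence between $\bH^\flat(R)$ and $\bH^\cl(\pi_0(R))$.
\item Let $R$ be a connective $\Einf$-$\bZ$-algebra such that every element of $\pi_0(R)$ is strict.
In the definition of $\bH^\flat(R)$, use only the algebras that are \'etale over some $R[T_1,\dots,T_n]$.
Then composition with $\pi_0$ is an equivalence from $\bH^\cl(\pi_0(R))$ to the resulting $\infty$-category.
\end{enumerate}
\end{thmX}

See Theorems~\ref{thm:counter} and \ref{thm:flat}.
Part (ii) applies to every $R$ underlying a simplicial commutative ring.
Neither the hypothesis on $R$ nor the restriction on the site can be dropped (Remark~\ref{rem:gaps}).
The comparison in Khan's thesis \cite{KhanThesis}, whose site consists of simplicial commutative algebras, is not affected by (i).

The same contraction compares the two versions of homotopy invariant K-theory.
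Let $\KH$ and $\KH^\cl$ be obtained by making nonconnective K-theory invariant on $\sC$ and on $\sC^\cl$, respectively.

\begin{thmX}\label{thm:C}
For every connective $\Einf$-ring $R$, truncation induces an isomorphism $\KH(R)\simeq\KH^\cl(\pi_0(R))$.
\end{thmX}

This is \cite[Thm.~B]{CK}, proven there by means of Bott periodicity and a spectral Bass construction.
We need neither.
Our reduction to general linear groups is in the spirit of Weibel's proof of nil-invariance \cite{Weibel}; see also \cite[Prop.~3.14]{LT} for the analogous result with the polynomial line over $\bZ$.

\subsection*{Outline}

Theorem~\ref{thm:A} is proven in Sect.~\ref{sec:comp}.
For a smooth algebra $B$ we consider the map
\[ \Maps_R(B,A)\to\Hom_{\pi_0(R)}(\pi_0(B),\pi_0(A)) \]
of functors in $A$, and show that it is an $\A^1$-equivalence.
If $B$ has \'etale coordinates, this is the contraction (Lemma~\ref{lem:key}).
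Any $B$ is a retract of one that does (Lemma~\ref{lem:retract}).
It then follows formally that right Kan extension along $\pi_0$ is an inverse to composition with $\pi_0$.
Sections~\ref{sec:flat} and \ref{sec:kh} prove Theorems~\ref{thm:B} and \ref{thm:C}, and are independent of each other.

\subsection*{Notation and conventions}

All $\Einf$-rings are connective.
We write $\Spc$ and $\Spt$ for spaces and spectra.
An $R$-algebra $B$ is \emph{smooth} if it is of finite presentation and its cotangent complex $L_{B/R}$ is finitely generated projective.
It is \emph{fibre-smooth} if it is flat and almost of finite presentation, and $\pi_0(B)$ is smooth over $\pi_0(R)$.
It is \emph{\'etale} if it is flat and $\pi_0(B)$ is \'etale over $\pi_0(R)$.
Besides the basic formalism of the cotangent complex, we use two facts.
\begin{enumerate}[label={(E\arabic*)}]
\item\label{E1} A map $A\to B$ is \'etale if and only if it is of finite presentation and $L_{B/A}=0$ \cite[Lem.~B.1.3.3]{SAG}.
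\item\label{E2} The functor $\pi_0$ is an equivalence from \'etale $A$-algebras to \'etale $\pi_0(A)$-algebras \cite[Thm.~7.5.0.6]{HA}.
Hence for $B$ \'etale over $A$ and any $A$-algebra $A'$,
\[ \Maps_A(B,A')\simeq\Maps_{A'}(B\otimes_AA',A')\simeq\Hom_{\pi_0(A)}(\pi_0(B),\pi_0(A')). \]
\end{enumerate}
A \emph{Nisnevich square} under $A$ is the pushout square of two \'etale maps $A\to A'$ and $A\to A''$, where $\Spec\pi_0(A')\to\Spec\pi_0(A)$ is an open immersion and $\Spec\pi_0(A'')\to\Spec\pi_0(A)$ is invertible over its reduced complement.
A \emph{Nisnevich sheaf} is a functor sending the zero ring to a terminal object and Nisnevich squares to cartesian squares.
These definitions agree with those of \cite[Defs.~2.1.1, 2.1.5, 3.2.1]{CK}.

\section{Comparison with the classical theory}\label{sec:comp}

\subsection{\texorpdfstring{$\A^1$}{A1}-equivalences}

\begin{notat}
For $A\in\sC$, let $\h_A=\Maps_R(A,-):\sC\to\Spc$.
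The affine line is $\sO=\h_{R\{T\}}$, so that $\sO(A)=\Omega^\infty(A)$ and $\h_A\times\sO^n=\h_{A\{T_1,\dots,T_n\}}$.
We write $\oO$ for the set-valued functor $A\mapsto\pi_0(A)$, and $\tau:\sO^n\to\oO^n$ for the canonical map.
\end{notat}

\begin{defn}
A map $X\to Y$ in $\Fun(\sC,\Spc)$ is an \emph{$\A^1$-equivalence} if $\Maps(Y,F)\to\Maps(X,F)$ is invertible for every invariant $F$.
\end{defn}

\begin{rem}\label{rem:basic}
The $\A^1$-equivalences are closed under colimits and retracts.
Every $X$ is a colimit of functors $\h_A$, so the projection $\sO\times X\to X$ is always an $\A^1$-equivalence.
Its sections at $0$ and $1$ therefore induce homotopic maps on $\Maps(-,F)$ when $F$ is invariant.
Hence so do the two ends $H(0,-)$ and $H(1,-)$ of any map $H:\sO\times X\to Y$.
\end{rem}

\subsection{The contraction}

\begin{lem}\label{lem:key}
Every base change of $\tau:\sO^n\to\oO^n$ is an $\A^1$-equivalence.
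\end{lem}

The proof uses two operations on $\sO^n$.

\begin{constr}\label{constr:ops}
A map out of a free algebra is determined up to homotopy by the images of the generators in $\pi_0$, and these may be chosen arbitrarily.
We thus obtain:
\begin{enumerate}
\item \emph{Scaling.}
The substitution $T_i\mapsto UT_i$ defines a map $m:\sO\times\sO^n\to\sO^n$ lying over scalar multiplication on $\oO^n$.
The map $m(1,-)$ is homotopic to the identity, and $m(0,-)$ to the constant map $0$.
\item \emph{Translation.}
For $A\in\sC$ and $a\in\pi_0(A)^n$, the substitution $T_i\mapsto T_i+a_i$ defines an automorphism of $\h_A\times\sO^n$ over $\h_A$, with inverse $T_i\mapsto T_i-a_i$.
It lies over translation by $a$ on $\h_A\times\oO^n$.
\end{enumerate}
\end{constr}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Colimits in $\Fun(\sC,\Spc)$ are universal, so it is enough to treat the base change along a map $\h_A\to\oO^n$.
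Such a map is an element $a\in\pi_0(A)^n$.
Since $\oO^n$ is set-valued, the base change is the subfunctor of $\h_A\times\sO^n$ formed by the components of pairs $(\varphi,x)$ with $\tau(x)=\varphi(a)$.
Translation identifies it, over $\h_A$, with $\h_A\times J$, where $J=\tau^{-1}(0)\subseteq\sO^n$.

The subfunctor $J$ is a union of components, and $m$ sends $\sO\times J$ into $J$.
So $m$ restricts to a map $\sO\times J\to J$ whose ends are the identity and the constant map $0$.
By Remark~\ref{rem:basic}, the projection $\h_A\times J\to\h_A$ and its zero section induce mutually inverse maps on $\Maps(-,F)$ for every invariant $F$.
\end{proof}

\subsection{Tubular neighbourhoods}

\begin{defn}
An object of $\sC$ is \emph{standard} if it is \'etale over some $R\{T_1,\dots,T_n\}$.
An object of $\sC^\cl$ is \emph{standard} if it is \'etale over some $\pi_0(R)[T_1,\dots,T_n]$.
\end{defn}

For ordinary rings, the next lemma is Elkik's device of passing to the normal bundle (\cite{Elkik}, cf.\ \cite[Tag~07CH]{Stacks}).

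\begin{lem}\label{lem:retract}
In both $\sC$ and $\sC^\cl$, every object is a retract of a standard one.
\end{lem}

\begin{proof}
Let $B\in\sC$, and choose generators $b_1,\dots,b_n$ of the $\pi_0(R)$-algebra $\pi_0(B)$.
Their differentials generate $\pi_0(L_{B/R})=\Omega_{\pi_0(B)/\pi_0(R)}$.
As $L_{B/R}$ is projective, there is an isomorphism
\[ \alpha:B^n\to L_{B/R}\oplus N,\qquad e_i\mapsto(db_i,\nu_i), \]
with $N$ finitely generated projective and $\nu_i\in\pi_0(N)$.
Let $D=\Sym_B(N)$ be the free $B$-algebra on $N$, and $r:D\to B$ its augmentation.
The transitivity sequence
\[ D\otimes_BL_{B/R}\to L_{D/R}\to D\otimes_BN \]
splits because $N$ is projective, so $L_{D/R}$ is free of rank $n$.

Map $P=R\{T_1,\dots,T_n\}$ to $D$ by $T_i\mapsto b_i+\nu_i$.
The differential $D\otimes_PL_{P/R}\to L_{D/R}$ is a map between free modules of rank $n$; let $f\in\pi_0(D)$ be its determinant in some bases.
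After base change along $r$ the differential becomes $\alpha$, so $r(f)$ is a unit.
Thus $r$ extends to $D[f^{-1}]$, and exhibits $B$ as a retract of $D[f^{-1}]$.
Finally $P\to D[f^{-1}]$ is a map between $R$-algebras of finite presentation with invertible differential, so it is \'etale by \ref{E1}.

For $\sC^\cl$ the proof is the same, with K\"ahler differentials and ordinary symmetric algebras.
\end{proof}

\subsection{The comparison}

Truncation takes standard algebras to standard algebras, and a retract of an ordinary smooth algebra is smooth.
By Lemma~\ref{lem:retract}, it therefore defines a functor $w=\pi_0:\sC\to\sC^\cl$.
We write $w^*$ for composition with $w$, and $w_*$ for its right adjoint, given by right Kan extension.

\begin{thm}\label{thm:comp}
Let $\bV$ be an $\infty$-category with small limits.
Then $w^*$ and $w_*$ restrict to mutually inverse equivalences between invariant functors $\sC^\cl\to\bV$ and invariant functors $\sC\to\bV$.
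Under these equivalences, Nisnevich sheaves correspond to Nisnevich sheaves.
\end{thm}

Theorem~\ref{thm:A} is the case $\bV=\Spc$.
We first draw two consequences from the preceding lemmas.

\begin{prop}\label{prop:unit}
For every $B\in\sC$, the canonical map $\eta_B:\h_B\to w^*\h_{\pi_0(B)}$ is an $\A^1$-equivalence.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:retract} we may assume that $B$ is \'etale over $P=R\{T_1,\dots,T_n\}$.
Consider the square
\[
\begin{tikzcd}
\h_B\ar{r}{\eta_B}\ar{d} & w^*\h_{\pi_0(B)}\ar{d}\\
\sO^n\ar{r}{\tau} & \oO^n.
\end{tikzcd}
\]
At a point $P\to A$ of $\sO^n(A)$, the induced map of vertical fibres is
$\Maps_P(B,A)\to\Hom_{\pi_0(P)}(\pi_0(B),\pi_0(A))$, which is invertible by \ref{E2}.
So the square is cartesian, and Lemma~\ref{lem:key} applies.
\end{proof}

\begin{lem}\label{lem:detect}
The functor $w^*$ is conservative.
A functor $G:\sC^\cl\to\bV$ is invariant (resp.\ a Nisnevich sheaf) if and only if $w^*G$ is.
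\end{lem}

\begin{proof}
The ``only if'' statements hold because $\pi_0(A\{T\})=\pi_0(A)[T]$ and $w$ preserves Nisnevich squares and the zero ring.
For the rest, write a given $B_0\in\sC^\cl$ as a retract of a standard algebra $C_0$.
By \ref{E2} we have $C_0=\pi_0(C)$ for some $C\in\sC$.
This proves conservativity.
The map $B_0\to B_0[T]$ is a retract of the truncation of $C\to C\{T\}$.
A Nisnevich square $Q$ under $B_0$ is a retract of $Q\otimes_{B_0}C_0$, which by \ref{E2} is the truncation of a Nisnevich square under $C$.
Since isomorphisms and cartesian squares are stable under retracts, the ``if'' statements follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
Let $F:\sC\to\bV$ be invariant.
We claim that the counit $w^*w_*F\to F$ is invertible.
The functors $\Maps_\bV(v,-)$ commute with $w^*$ and $w_*$ and jointly detect isomorphisms, so we may assume $\bV=\Spc$.
The value of the counit at $B\in\sC$ is then
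\[ \eta_B^*:\Maps(w^*\h_{\pi_0(B)},F)\to\Maps(\h_B,F), \]
which is invertible by Proposition~\ref{prop:unit}.
In particular, $w_*F$ is invariant by Lemma~\ref{lem:detect}.

Now let $G:\sC^\cl\to\bV$ be invariant.
Then $w^*G$ is invariant, so the counit at $w^*G$ is invertible.
By the triangle identity, $w^*$ inverts the unit $G\to w_*w^*G$.
As $w^*$ is conservative, the unit is invertible.
The statement about sheaves is part of Lemma~\ref{lem:detect}.
\end{proof}

\begin{rem}
Since $\pi_0(A\otimes_R\pi_0(R))=\pi_0(A)$, the theorem applied to $R$ and to $\pi_0(R)$ gives $\bH(R)\simeq\bH(\pi_0(R))$.
This nil-invariance \cite[Thm.~A]{Khan} is an input to the proof in \cite{CK}, and here becomes a corollary.
\end{rem}

\section{Comparison with the flat theory}\label{sec:flat}

In this section $R$ is an $\Einf$-$\bZ$-algebra.
A \emph{flat site} is a full subcategory $\sD$ of fibre-smooth $R$-algebras that contains $R$ and is closed under \'etale extensions and under $A\mapsto A[T]$.
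We write $\bH^\flat(\sD)$ for the $\infty$-category of Nisnevich sheaves $\sD\to\Spc$ inverting the maps $A\to A[T]$.
The largest flat site gives $\bH^\flat(R)$.
The smallest, denoted $\sC^\flat$, consists of the algebras \'etale over some $R[T_1,\dots,T_n]$.

\subsection{A counterexample}

\begin{thm}\label{thm:counter}
Let $k$ be an algebraically closed field of characteristic $2$.
Let $R=\tau_{\le1}\Sym_k(k[1])$ be the $1$-truncation of the free $\Einf$-$k$-algebra on a generator $e$ of degree $1$.
Then the $\infty$-categories $\bH^\flat(R)$ and $\bH^\cl(\pi_0(R))$ are not equivalent.
\end{thm}

We will distinguish them by counting subterminal objects, that is, objects $X$ whose diagonal $X\to X\times X$ is invertible.
In both categories products are computed objectwise, so these are the objects all of whose values are empty or contractible.

\begin{lem}\label{lem:U}
Let $R$ be any $\Einf$-$\bZ$-algebra such that $\pi_0(R)$ is a field, and let $\sD$ be a flat site.
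Call a map of $R$-algebras $A\to R$ a \emph{point} of $A$.
Then
\[ U(A)=\begin{cases}\varnothing&\text{if $A$ has a point,}\\ \pt&\text{otherwise}\end{cases} \]
defines a subterminal object of $\bH^\flat(\sD)$.
\end{lem}

\begin{proof}
If $A\to A'$ is a map and $A$ has no point, then $A'$ has none.
So $U$ is a subfunctor of the terminal functor.
There are maps $A\to A[T]\to A$, so $U(A)=U(A[T])$.
The zero ring has no point.

For a Nisnevich square given by $A\to A'$ and $A\to A''$, it remains to show that if $A$ has a point, then so does $A'$ or $A''$.
As $\pi_0(R)$ is a field, the induced map $\pi_0(A)\to\pi_0(R)$ extends to $\pi_0(A')$ or to $\pi_0(A'')$.
By \ref{E2}, the point extends accordingly to $A'$ or to $A''$.
\end{proof}

\begin{lem}\label{lem:q}
If $k$ is a field of characteristic $2$, then $\pi_1(k\{T\})$ is a free $k[T]$-module on one generator $q$.
\end{lem}

\begin{proof}
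We have $k\{T\}=\bigoplus_nk\otimes\Sigma^\infty_+\mathrm{B}\Sigma_n$, so $\pi_1(k\{T\})=\bigoplus_n\mathrm{H}_1(\Sigma_n;k)$.
Multiplication by $T$ is induced by the inclusions $\Sigma_n\subseteq\Sigma_{n+1}$.
The $n$th summand vanishes for $n\le1$.
For $n\ge2$ the sign character identifies it with $k$, compatibly with these inclusions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Since $\Sym^n_k(k[1])$ is $n$-connective, we have $\pi_0(R)=k$ and $\pi_1(R)=k\cdot e$.
Let $E=\tau_{\le1}k\{T\}$, so that $\pi_0(E)=k[T]$ and $\pi_1(E)=k[T]\cdot q$.
Sending $e$ to $q$ and truncating gives a map of $k$-algebras $R\to E$.
It induces an isomorphism $\pi_*(R)\otimes_kk[T]\simeq\pi_*(E)$, so $E$ is flat over $R$.
Both rings are noetherian and $\pi_0(E)$ is finitely generated over $\pi_0(R)$, which implies that $E$ is almost of finite presentation \cite[Prop.~7.2.4.31]{HA}.
Thus $E$ is fibre-smooth.

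We claim that $E$ has no point.
A point would send $q$ to $e\ne0$.
But the composite $k\{T\}\to E\to R$ is determined up to homotopy by the image of $T$ in $\pi_0(R)=k$.
It therefore factors through the discrete ring $k$, and kills $q$.

So $U(R)=\varnothing$ and $U(E)=\pt$.
Hence $\bH^\flat(R)$ has at least three non-isomorphic subterminal objects: the terminal sheaf, the sheaf $U$, and the initial sheaf, which is empty on every nonzero algebra.

On the other hand, $\bH^\cl(k)$ has only two.
Indeed, suppose that a subterminal $G$ is nonempty on some nonzero smooth $k$-algebra $B$.
The Nullstellensatz gives a map $B\to k$, so $G(k)$ is nonempty.
As $k$ is the initial $k$-algebra, $G$ is terminal.
\end{proof}

\subsection{The corrected comparison}

Say that an $\Einf$-$\bZ$-algebra $A$ \emph{has strict elements} if every element of $\pi_0(A)$ is strict.
This holds when $A$ underlies a simplicial commutative ring, since $\bZ[T]$ is free as a simplicial commutative ring.

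\begin{thm}\label{thm:flat}
If $R$ has strict elements, then composition with $\pi_0$ is an equivalence $\bH^\cl(\pi_0(R))\simeq\bH^\flat(\sC^\flat)$.
\end{thm}

\begin{lem}\label{lem:strict}
If $R$ has strict elements, then so does every object of $\sC^\flat$.
\end{lem}

\begin{proof}
Any finitely many strict elements of $\pi_0(A)$ are the images of the variables under a map $\bZ[U_1,\dots,U_r]\to A$.
If $\Lambda$ is a discrete ring, then the image of any map $\Lambda\to A$ consists of strict elements.
So the strict elements form a subring.
It follows that $P=R[T_1,\dots,T_n]$ has strict elements.

Let $A$ be \'etale over $P$.
Write $\pi_0(A)=\pi_0(P)[y_1,\dots,y_s]/(f_1,\dots,f_s)$ with invertible Jacobian determinant \cite[Tag~00U9]{Stacks}.
Choose a map $\Lambda=\bZ[U_1,\dots,U_r]\to P$ whose image contains the coefficients of the $f_j$.
Lift the $f_j$ to polynomials $F_j$ over $\Lambda$, with Jacobian determinant $\Delta$.
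Then $\Lambda'=\Lambda[y_1,\dots,y_s][\Delta^{-1}]/(F_1,\dots,F_s)$ is a discrete \'etale $\Lambda$-algebra.
By \ref{E2}, the evident map $\Lambda'\to\pi_0(A)$ lifts to $\Lambda'\to A$.
So the $y_j$ are strict, and together with $\pi_0(P)$ they generate $\pi_0(A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
We repeat Sect.~\ref{sec:comp} with $\sC^\flat$ in place of $\sC$ and polynomial algebras in place of free algebras.
Thus $\sO=\h_{R[T]}$, and $\tau:\sO\to\oO$ records the image of $T$ in $\pi_0$.

Only Construction~\ref{constr:ops} needs a new justification.
The points $0$ and $1$, the scaling map and its two identities come by base change along $\bZ\to R$ from maps of ordinary polynomial rings.
Given $A\in\sC^\flat$ and $a\in\pi_0(A)^n$, Lemma~\ref{lem:strict} provides a map $\Lambda=\bZ[U_1,\dots,U_n]\to A$ with $U_i\mapsto a_i$.
Translation by $a$ is the base change to $A$ of the automorphism $T_i\mapsto T_i+U_i$ of $\Lambda[T_1,\dots,T_n]$.

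Lemma~\ref{lem:key} now holds with the same proof.
So does Proposition~\ref{prop:unit}, where no retract is needed because every object of $\sC^\flat$ has \'etale coordinates.
Every standard object of $\sC^\cl$ lifts to $\sC^\flat$ by \ref{E2}, so the proofs of Lemma~\ref{lem:detect} and Theorem~\ref{thm:comp} apply unchanged.
\end{proof}

Without the hypothesis on $R$, no choice of flat site rescues the comparison.

\begin{prop}\label{prop:counter2}
Let $R$ be obtained from $\bF_2\{x\}$ by inverting all nonzero elements of $\bF_2[x]$.
For every flat site $\sD$, composition with $\pi_0$ gives a functor $\bH^\cl(\pi_0(R))\to\bH^\flat(\sD)$ which is not essentially surjective.
\end{prop}

\begin{proof}
Put $K=\pi_0(R)=\bF_2(x)$.
The element $x$ is not strict.
Otherwise the localization map $\bF_2\{x\}\to R$ would factor through the discrete ring $\bF_2[x]$ and vanish on $\pi_1$, contrary to Lemma~\ref{lem:q}.

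Let $A\in\sC^\flat$ be the \'etale $R[T]$-algebra with
\[ \pi_0(A)=K[T,y]/\big(y^2+y-(T-x)^3\big). \]
The curve $y^2+y=s^3$ over $\bF_2$ has genus one, so by L\"uroth's theorem all its $K$-points are defined over $\bF_2$.
They therefore satisfy $s=0$.
Hence maps of $K$-algebras $\pi_0(A)\to K$ exist, and all of them send $T$ to $x$.
A point of $A$ would thus make $x$ strict, so $A$ has no point.
The sheaf of Lemma~\ref{lem:U} then has $U(A)=\pt$ and $U(R)=\varnothing$.
It cannot be of the form $G\circ\pi_0$, since there is a map $G(\pi_0(A))\to G(K)$.
\end{proof}

\begin{rem}\label{rem:gaps}
The ring of Theorem~\ref{thm:counter} has strict elements, since $k\to R$ is bijective on $\pi_0$.
So both restrictions in Theorem~\ref{thm:flat} are needed.
They correspond to two steps of the argument in \cite{CK}.

First, \cite[Rem.~3.2.3]{CK} asserts that fibre-smooth algebras are Zariski-locally \'etale over polynomial algebras.
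This fails for $E$.
Indeed, suppose that a nonzero localization of $E$ is \'etale over $R[T_1,\dots,T_n]$.
The coordinates of a $k$-point of its truncation define a map $R[T_1,\dots,T_n]\to R$, which by \ref{E2} would give a point of $E$.

Second, the proof of \cite[Lem.~3.3.4]{CK} identifies each fibre of the homomorphism from the flat line to the spectral line with its kernel.
This requires the fibre to have a section, and the fibre over a non-strict element has none.
\end{rem}

\section{Homotopy invariant K-theory}\label{sec:kh}

\subsection{K-theory and truncation}

We return to an arbitrary $R$ and the notation of Sect.~\ref{sec:comp}.
We define $\A^1$-equivalences of spectrum-valued functors by mapping into invariant ones, as before.

\begin{notat}
Let $\KK:\sC\to\Spt$ and $\KK^\cl:\sC^\cl\to\Spt$ denote nonconnective K-theory of perfect modules.
Let $\Lh$ and $\Lh^\cl$ be the left adjoints to the inclusions of invariant functors in $\Fun(\sC,\Spt)$ and $\Fun(\sC^\cl,\Spt)$.
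As in \cite[Subsect.~5.1]{CK}, we set $\KH=\Lh(\KK)$ and $\KH^\cl=\Lh^\cl(\KK^\cl)$; the latter is Weibel's theory.
\end{notat}

Let $M(A)=\coprod_n\BGL_n(A)$, an $\Einf$-monoid under direct sum, and regard its group completion $M(A)^\gp$ as a connective spectrum.
We use two standard facts about a connective ring spectrum $A$.
\begin{enumerate}[label={(K\arabic*)}]
\item\label{K1} The natural map $M(A)^\gp\to\KK(A)$ is bijective on $\pi_i$ for $i\ge1$.
Both groups are $\pi_i\BGL(A)^+$, by the group completion theorem and \cite[Lem.~9.39]{BGT}.
\item\label{K2} The map $\KK(A)\to\KK(\pi_0(A))$ is bijective on $\pi_i$ for $i\le0$ \cite[Thm.~9.53]{BGT}.
\end{enumerate}

\begin{prop}\label{prop:K}
The map $\KK\to w^*\KK^\cl$ is an $\A^1$-equivalence.
\end{prop}

\begin{proof}
Put $\overline{M}(A)=M(\pi_0(A))$.
A matrix over $A$ is invertible exactly when it is invertible over $\pi_0(A)$.
So if $G$ is a finite product of general linear groups, then $G\to G\circ\pi_0$ is a base change of $\tau:\sO^N\to\oO^N$ for some $N$, hence an $\A^1$-equivalence by Lemma~\ref{lem:key}.
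Taking bar constructions and coproducts, we see that $M^r\to\overline{M}{}^r$ is an $\A^1$-equivalence for every $r\ge0$.
The same then holds for the iterated bar constructions $\mathrm{B}^jM\to\mathrm{B}^j\overline{M}$, which are colimits of these maps.

For an invariant $F:\sC\to\Spt$, each functor $\Omega^{\infty-j}F$ is invariant, and
\[ \Maps(M^\gp,F)\simeq\varprojlim_{j\ge1}\Maps_*(\mathrm{B}^jM,\Omega^{\infty-j}F), \]
and likewise for $\overline{M}$.
Pointed mapping spaces are fibres of unpointed ones, so $M^\gp\to\overline{M}{}^\gp$ is an $\A^1$-equivalence.

It remains to see that the square
\[
\begin{tikzcd}
M^\gp\ar{r}\ar{d} & \KK\ar{d}\\
\overline{M}{}^\gp\ar{r} & w^*\KK^\cl
\end{tikzcd}
\]
is cocartesian.
By \ref{K1}, the cofibre of $M(A)^\gp\to\KK(A)$ has no homotopy above degree~$1$.
Its $\pi_1$ and $\pi_0$ are the kernel and cokernel of $\bZ\to\pi_0\KK(A)$, and its negative homotopy groups are those of $\KK(A)$.
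The same description applies to $\pi_0(A)$, so \ref{K2} shows that the map between the horizontal cofibres is invertible.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}

By Theorem~\ref{thm:comp} with $\bV=\Spt$, the functor $w_*$ preserves invariant functors.
By adjunction, $w^*\KK^\cl\to w^*\KH^\cl$ is therefore an $\A^1$-equivalence.
Composing with Proposition~\ref{prop:K}, we obtain an $\A^1$-equivalence $\KK\to w^*\KH^\cl$ whose target is invariant.
It induces an isomorphism $\KH\simeq w^*\KH^\cl$, and evaluation at $R$ gives the theorem.
\qed

\begin{thebibliography}{BGT}

\bibitem[BGT]{BGT}
A.~J. Blumberg, D.~Gepner, G.~Tabuada, \emph{A universal characterization of higher algebraic K-theory}, Geom. Topol. \textbf{17} (2013), 733--838.

\bibitem[CK]{CK}
D.-C. Cisinski, A.~A. Khan, \emph{$\A^1$-homotopy invariance in spectral algebraic geometry}, arXiv:1705.03340.

\bibitem[El]{Elkik}
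R.~Elkik, \emph{Solutions d'\'equations \`a coefficients dans un anneau hens\'elien}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{6} (1973), 553--603.

\bibitem[HA]{HA}
J.~Lurie, \emph{Higher algebra}, version of September 2017.

\bibitem[Kh1]{KhanThesis}
A.~A. Khan, \emph{Motivic homotopy theory in derived algebraic geometry}, Ph.D. thesis, Universit\"at Duisburg-Essen, 2016.

\bibitem[Kh2]{Khan}
A.~A. Khan, \emph{The Morel--Voevodsky localization theorem in spectral algebraic geometry}, Geom. Topol. \textbf{23} (2019), 3647--3685; arXiv:1610.06871.

\bibitem[LT]{LT}
M.~Land, G.~Tamme, \emph{On the K-theory of pullbacks}, Ann. of Math. (2) \textbf{190} (2019), 877--930.

\bibitem[MV]{MV}
F.~Morel, V.~Voevodsky, \emph{$\A^1$-homotopy theory of schemes}, Publ. Math. IH\'ES \textbf{90} (1999), 45--143.

\bibitem[SAG]{SAG}
J.~Lurie, \emph{Spectral algebraic geometry}, version of February 2018.

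\bibitem[St]{Stacks}
The Stacks Project Authors, \emph{The Stacks project}, \url{https://stacks.math.columbia.edu}.

\bibitem[We]{Weibel}
C.~A. Weibel, \emph{Homotopy algebraic K-theory}, Contemp. Math. \textbf{83} (1989), 461--488.

\end{thebibliography}

\end{document}
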